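\documentclass{iopart}
\usepackage{iopams}

\newcommand{\ket}[1]{\left| {#1} \right\rangle}
\newcommand{\bra}[1]{\left\langle {#1} \right|}
\newcommand{\one}{{\bf 1}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ntr}{\overline{\rm tr}\,}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Short loops, look-ahead, and the separability of quantum events}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Steane proposed that a non-unitary event occurs whenever no loop in the future
could reveal it, and that its basis is the one which maximises separability.
Two theorems are proved about what such events can achieve in a large system.
The first concerns a chain of qubits with arbitrary nearest-neighbour gates and
arbitrarily weak depolarizing noise. An event rule is constructed which acts at
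every step, has finite range, reproduces the quantum predictions exactly, and
keeps the entanglement of every interval bounded, in probability and in the mean,
uniformly in time and length. All it knows of the future is where some of the
errors will fall in the next step. With this much foresight the noise threshold
for area-law quantum trajectories is zero. The second theorem gives a process in
which foresight is necessary. Every rule which looks ahead less than a sharply
defined time produces extensive entanglement, whereas a rule which looks slightly
further produces at most one bit.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system which sheds particles into its surroundings can be described by
a pure state that evolves at random. It is enough to measure the particles after
they have left. If they never return, no later experiment on the system can tell
whether this was done, or in which basis. The freedom of basis is troublesome for
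anyone who wishes to regard the random state as real, because different bases give
very different histories. In particular, they give different amounts of
entanglement \cite{Nha}.

Steane \cite{Steane} proposed a rule to remove the freedom. His Quantum Event
Postulate says that an event takes place whenever the future contains no loop
through which a relative phase could be observed, and that the preferred basis
maximises separability. He allowed events to be sensitive to their future, and
he predicted that physical systems would keep their entanglement low. The rule
was worked out for three spins, and he named the treatment of more complicated
cases as a weakness. Two questions remain. Can any sequence of events keep a
large, interacting, weakly leaking system close to separable? And does the choice
of basis have to depend on the future?

The first question has since been studied under another name, the entanglement
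of the trajectories in an `unravelling' of a noisy circuit. Strong noise breaks
the system into finite clusters \cite{Aharonov}. For weak noise the usual
unravellings have entanglement proportional to volume, and the two regimes are
separated by a transition \cite{Li,Skinner}. The basis can be optimised to lower
the entanglement and shift the transition \cite{Vovk,Kolodrubetz,Cheng,Chen},
and the optimisation at a single noisy qubit has been solved exactly
\cite{Cichy}. The thresholds so obtained for random circuits remain positive.
Chen, Bao and Choi \cite{Chen} suggested that the threshold might be brought to
zero by unravelling many sites and many time steps together. They gave a
heuristic argument and left the construction open.

In this article I prove that the threshold for a depolarized chain is zero, for
every choice of gates, and that the events need not span several steps. Each
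particle can be measured in the step in which it escapes, provided that the rule
may look one step ahead at a small fraction of the error locations. The rule uses
this knowledge to find worldlines which are about to enter the chain and leave it
again, and it stores quantum information on them. The version with many-step
events, which needs no foresight, follows from the same proof. I then answer the
second question, by exhibiting a process in which the necessary look-ahead can be
computed.

Several ingredients are borrowed. Nelson, Rajakumar, Yin, Zhang and Gullans
\cite{Nelson} combined King's hypercontractive inequality \cite{King} with a
division of the lattice into blocks, in order to sample the output of noisy
circuits. Lemma 1 adapts their method to a piece of circuit with open boundaries.
Exact decompositions into products are known for hot thermal states
\cite{Bakshi} and for shallow noisy chains \cite{Koenig}. A sweeping pattern of
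measurements was studied in \cite{Pandey}, where their positions can be chosen
freely. The negative half of the second theorem is a decoupling argument in the
manner of \cite{Hayden}, and is related to the slow purification found in
\cite{Fidkowski}. To my knowledge the two theorems, the cut of Lemma 2 and the
storage mechanism of Lemma 4 are new.

Section \ref{s:chain} describes the chain and defines an event rule. Section
\ref{s:results} states the theorems. Section \ref{s:main}, the main part of the
paper, constructs the rule for the chain, and section \ref{s:box} proves the
second theorem. Section \ref{s:outlook} discusses limitations and section
\ref{s:conc} concludes.

\section{Behaviour of a leaking chain} \label{s:chain}

Consider $n$ qubits on a ring, initially in a pure product state. An open chain
is the case in which no gate crosses one of the bonds. Step $t=1,2,\ldots$ has
three parts.
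\begin{enumerate}
\item Every qubit is depolarized,
$\rho\mapsto(1-p)\rho+p\,({\rm Tr}\rho)\one/2$, where $0<p<1$.
\item The qubits in a set $\omega_t$ are {\em exchanged}: each escapes, and is
replaced by a maximally mixed qubit.
\item Unitary gates act on disjoint pairs of neighbours.
\end{enumerate}
The gates are arbitrary but fixed. Each site belongs to each $\omega_t$
independently with probability $q>0$. I write $\omega$ for the whole pattern of
exchanges.

Ordinary depolarizing noise of any strength $p_0$ is included. Choose $p=q$ with
$(1-p)^2=1-p_0$, and average over $\omega$. The exchanges are then just some of
the errors.

Each step is an isometry from the chain to the chain and a fresh environment.
The environment has two qubits per site for the depolarization. For each exchange
it also has the escaping qubit, and a {\em partner} which forms a Bell pair with
the incoming one. The environment never acts on the chain again, so the no-loop
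condition of \cite{Steane} is satisfied at every step.

An {\em event rule} specifies at each step a measurement, with rank-one elements,
on the environment of that step. With blank ancillas added, this is a choice of
orthonormal basis. The outcome has the Born probability and leaves the system in
a pure state $\phi_t$. The measurement may depend on earlier outcomes and on the
circuit up to step $t$. If it may also depend on the circuit up to step $t+\tau$,
I say that the rule has {\em look-ahead} $\tau$. It has {\em range} $d$ if it is
a product of measurements belonging to disjoint sets of sites of diameter at most
$d$.

Every event rule reproduces the quantum predictions for the system. Given the
circuit and the earlier outcomes, the mean of $\ket{\phi_t}\bra{\phi_t}$ is the
channel of step $t$ applied to $\ket{\phi_{t-1}}\bra{\phi_{t-1}}$. For each fixed
$\omega$, therefore, a rule is an unravelling in the usual sense.

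\section{Separability and look-ahead} \label{s:results}

Let $R_A(\phi)$ be the binary logarithm of the Schmidt rank of $\phi$ between a
set $A$ and its complement. It bounds all the entanglement entropies from above.

\begin{quote}
{\bf Theorem 1} (``Area law at every noise rate''): {\em There is a universal
constant $c_0$ with the following property. Put
$C=c_0(pq)^{-4}\log^5(2/pq)$. For every $n$ and every choice of gates there is
an event rule of range at most $C$, whose only information about the future at
step $t$ is the set $\omega_{t+1}$, such that
\begin{equation}
\Pr\left[\,R_A(\phi_t)>Cr\,\right]\le 2^{-r} \label{tail}
\end{equation}
for every arc $A$, every time $t$ and every integer $r\ge1$.}
\end{quote}

The probability is over $\omega$ and the outcomes. In particular, the mean
entanglement entropy of every arc is at most $2C$ at all times.

The second theorem concerns a different system. Fix $0<\eta<1$. A {\em box} $X$
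holds $n$ qubits, initially all in $\ket{0}$. At each step an independent,
uniformly random Clifford unitary acts on the box, and then its first $k$ qubits
are exchanged, where $1\le k<n$. There is no other noise. At each of the steps
$n,2n,\ldots,gn$, where $g=\lfloor\eta n/2\rfloor$, one partner is deposited in
an idle {\em store} $Y$ instead of joining the environment. Each deposit creates
one bit of entanglement between box and store. I write $\pi$ for a maximally
mixed state.

\begin{quote}
{\bf Theorem 2} (``Necessary look-ahead''): {\em

(a) If $2k(\tau+1)\le(1-\eta)n$, then for every event rule with look-ahead
$\tau$, and every $t$ with $gn\le t\le2^{\eta n/8}$, the reduced state
$\rho_Y$ of $\phi_t$ satisfies
$\mathbb{E}\,\|\rho_Y-\pi_Y\|_{\rm tr}\le2^{1-\eta n/8}$.

(b) If $2k(\tau+1)\ge(1+\eta)n$, there is an event rule with look-ahead $\tau$,
using only single-qubit Pauli measurements, for which $R_Y(\phi_t)\le1$ at all
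times with probability at least $1-g\,2^{1-\eta n}$.}
\end{quote}

In case (a) the mean entanglement entropy is $g-o(1)$ as $n\to\infty$, by
Fannes' inequality, and $g$ is the largest value possible. The critical
look-ahead is thus given by $\tau+1\simeq n/2k$.

\section{Application to the chain} \label{s:main}

The plan is as follows. If the environment of a suitable spacetime rectangle is
measured all at once, the rectangle can almost always be cut in two. That
environment can be kept until it is needed, even though each step is measured
completely. Finally, a sparse pattern of cuts divides spacetime into finite
pieces.

Put $\lambda=1-p$, and define
\begin{eqnarray}
s=\lceil c_1p^{-1}\log(2/pq)\rceil,\qquad T=6s,\qquad
m=\lceil T\log_2(16/p)\rceil+1, \nonumber\\
K=1000\lceil T/q^4\rceil,\qquad \nu=40mT,\qquad \mu=80mT^2, \nonumber\\
\epsilon=8\lambda^{s/2},\qquad \delta=240\,m\epsilon. \nonumber
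\end{eqnarray}
We have $\lambda^s\le(pq/2)^{c_1}$, while $T$, $m$ and $K$ are bounded by
polynomials in $c_1$, $1/p$ and $1/q$. A large enough universal $c_1$ therefore
gives
\begin{equation}
\lambda^{-2s}\ge\nu,\qquad \delta+Te^{-\mu/4}\le\frac{1}{200K}. \label{param}
\end{equation}
In particular $\epsilon\le1/64$ and $5m\epsilon\le1/2$.

Divide time into {\em periods} of $T$ steps. Divide the ring into {\em blocks}
of between $2T$ and $4T$ sites, and group these into {\em tiles} of $m$ blocks,
in such a way that the number of tiles is a multiple of $K$. This is possible
when $n\ge2TmK$. For smaller $n$ the theorem is trivial, since $R_A\le n$.

\subsection{Windows}

A {\em window} consists of three, four or five consecutive tiles during one
period. Number its blocks $0,\ldots,N$, so that $N+1\le5m$. Its {\em middle} $M$
consists of the blocks $m,\ldots,N-m$, that is, of all but the two outer tiles.
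Until section \ref{s:memory} the pattern $\omega$ is fixed and arbitrary.

The window contains the noise and exchanges on its sites, and the gates with
both qubits inside it. When an end site takes part in a gate with a site outside,
its wire leaves the window and, unless the period is over, comes back. I regard
each such {\em excursion} as an extra output and an extra input. There are at
most $2T$ excursions. The window is then a unital channel $\cN$ from its input
legs to its output legs. Let $\ntr$ be the trace normalised so that
$\ntr\one=1$. The Choi operator of the window is
\begin{equation}
J=\sum_{P,Q}\ntr[\,Q\,\cN(P)]\;P^{\rm T}\otimes Q\;\ge\;0,
\end{equation}
where $P$ and $Q$ run over Pauli strings on the inputs and the outputs.

Each leg belongs to a block, and the excursions belong to blocks $0$ and $N$.
Let $\cE_i$ be the map which completely depolarizes all legs of block $i$, and
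let $\cD_i={\rm id}-\cE_i$. For a set $S$ of blocks, $\cE_S$ and $\cD_S$ denote
the products over $S$. Define the marginals
\[
G_i=\cE_{[i+1,N]}J,\qquad G'_i=\cE_{[0,i-1]}J .
\]
Identity factors will often be left implicit. For $1\le i\le N-1$,
\begin{equation}
\cE_iJ=G_{i-1}\otimes G'_{i+1}. \label{factor}
\end{equation}
Indeed, let $P_L$ and $P_R$ be input strings on the two sides of block $i$.
All the operations are unital, so each string spreads by at most $T$ sites. The
block has at least $2T$ sites. Hence $\cN(P_LP_R)=\cN(P_L)\cN(P_R)$, with the
two factors supported on opposite sides of a point in block $i$, and the
coefficients of $\cE_iJ$ factorise.

In this section I use the norms $\|X\|_a=(\ntr|X|^a)^{1/a}$, which increase with
$a$ up to the operator norm $\|X\|_\infty$. Unital channels are contractions in
all of them. King's theorem \cite{King} states that if $\Delta$ depolarizes every
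qubit of a register with strength $p$, then
\begin{equation}
\|\Delta(X)\|_b\le\|X\|_a\qquad{\rm for}\quad 1<a\le b<\infty,\quad
\lambda^2(b-1)\le a-1. \label{king}
\end{equation}

\begin{quote}
{\bf Lemma 1} (``Decay''): {\em Put $\Lambda=2^{8T}$ and $c=p^{2T}/2$. Then
$J\ge c\one$, and for every non-empty $S\subset\{1,\ldots,N-1\}$,
\begin{equation}
\|\cD_SJ\|_\infty\le\Lambda\epsilon^{|S|},\qquad
\|\cD_S\cE_0\cE_NJ\|_\infty\le\epsilon^{|S|}. \label{decay}
\end{equation}}
\end{quote}

\pf Expand $J=\sum_\alpha\sigma_\alpha\otimes J_\alpha$ in Pauli strings
$\sigma_\alpha$ on the excursion legs. There are at most $16^{2T}=\Lambda$ terms,
and $\cE_0\cE_N$ removes all except the one with $\sigma_\alpha=\one$. So for
(\ref{decay}) it suffices to prove $\|\cD_SJ_\alpha\|_\infty\le\epsilon^{|S|}$.

Here $J_\alpha$ is the Choi operator of a map on the sites of the window alone.
In this map each excursion is replaced by $X\mapsto P\,\cE_x(QX)$, where $P,Q$
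are Pauli matrices on the end site $x$ and $\cE_x$ completely depolarizes that
site. These replacements are contractions in every norm.

Write the map as $\cN_2\cN_1$, each factor having $3s$ steps, and fold it:
\[
J_\alpha=(\cN_1^{\rm T}\otimes\cN_2)(B),\qquad B=\sum_PP^{\rm T}\otimes P .
\]
The map $\cN_1^{\rm T}$ applies the transposed operations in reverse order, and
these are of the same types as before. Thus $J_\alpha$ is obtained from $B$ by
$3s$ depolarizing layers, each acting on two copies of the window, interleaved
with local contractions. The two copies have at most $\nu$ qubits in all. Since
$B$ is a multiple of a pure state and $\ntr B=1$, we have
$\|B\|_{1+1/\nu}\le2$. Also $\|X\|_\infty\le2\|X\|_{\nu+1}$ for every $X$.

By (\ref{param}) and (\ref{king}), the first $s$ layers form a contraction from
exponent $1+1/\nu$ to exponent $2$. The last $s$ layers form a contraction from
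exponent $2$ to exponent $\nu+1$.

For the middle $s$ layers, let $U_i$ be the set of sites, in both copies, within
distance $3s$ of block $i$. If $i\in S$, then $U_i$ contains neither end site. A
Pauli string which is trivial on $U_i$ at some layer evolves into an operator
which is trivial on block $i$, and is annihilated by $\cD_i$. Without changing
$\cD_SJ_\alpha$ we may therefore insert, before each middle layer, the orthogonal
projection onto strings that are non-trivial on every $U_i$, $i\in S$. A site
lies in at most two of the $U_i$, so these strings have weight at least $|S|/2$.
Each middle layer then multiplies the 2-norm by at most $\lambda^{|S|/2}$.
Finally, $\cD_S$ multiplies the operator norm by at most $2^{|S|}$. Altogether
\[
\|\cD_SJ_\alpha\|_\infty\le 4\cdot2^{|S|}\lambda^{s|S|/2}\le\epsilon^{|S|}.
\]

To prove $J\ge c\one$, retain only the term of the noise in which both end sites
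are completely depolarized at all $T$ steps. It has weight $p^{2T}$. Every
excursion leg is now disconnected, so $J\ge p^{2T}\,\one\otimes J'$, where $J'$
belongs to a circuit of the above kind containing only unital channels. For such
a circuit the argument just given applies to the end blocks as well. Using
${\rm id}-\cE_{[0,N]}=\sum_i\cD_i\cE_{[0,i-1]}$, we obtain
$\|J'-\one\|_\infty\le5m\epsilon\le1/2$. \epf

\subsection{Cutting a window}

Closeness in norm would not be enough, because a small coherent error in each cut
could accumulate without limit. We need an exact mixture, in which failure is a
recognisable outcome. The difficulty is that the excursions make $J$ badly
conditioned: the lower bound $c$ is much smaller than $\epsilon$.

\begin{quote}
{\bf Lemma 2} (``Cut''): {\em $J\ge(1-\delta)\,\cE_MJ$, and
$\cE_MJ=G_{m-1}\otimes\one_M\otimes G'_{N-m+1}$.}
\end{quote}

\pf The second statement follows from (\ref{factor}). For the first, note that
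every marginal of $J$ is at least $c\one$, and that $m$ was chosen so that
$\Lambda4^{-m}\le c$.

We first compare the left marginals with one another. For $1\le i\le m-1$,
\begin{equation}
{\rm id}=\sum_{r=0}^{i-1}\cE_{i-r}\cD_{[i-r+1,i]}+\cD_{[1,i]}, \label{tele}
\end{equation}
where an empty product is the identity. Apply this to $G_i$. The term $r=0$ is
$G_{i-1}$. By (\ref{factor}) and (\ref{decay}), each term with $r\ge1$ is
$G_{i-r-1}$ tensored with a Hermitian operator of norm at most $\epsilon^r$.
The last term has norm at most $\Lambda\epsilon^i$. Hence
\[
G_{i-1}\le G_i+\sum_{r=1}^{i-1}\epsilon^rG_{i-r-1}+\Lambda\epsilon^i\one .
\]
Multiply by $4^{-(m-i)}$ and sum over $1\le i\le m-1$. Put
$H=\sum_{j=0}^{m-1}4^{-j}G_{m-1-j}$. Since $\sum_{r\ge1}(4\epsilon)^r\le1/15$,
the result is
\[
H-G_{m-1}\le\frac{H}{4}+\frac{H}{15}+\frac{\Lambda4^{-m}}{15}\,\one .
\]
The last term is at most $G_{m-1}/15$. It follows that $H\le2G_{m-1}$, and so
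\begin{equation}
G_{m-1-j}\le2\cdot4^j\,G_{m-1},\qquad 0\le j\le m-1. \label{compare}
\end{equation}
The right marginals obey the mirror image of this inequality.

Now expand $({\rm id}-\cE_M)J$, using (\ref{tele}) with $i=m-1$ on the left and
its mirror image on the right. By (\ref{factor}), the term with indices $r,r'$ is
\[
G_{m-2-r}\otimes F_{r,r'}\otimes G'_{N-m+2+r'} .
\]
Here $F_{r,r'}$ is obtained from the marginal on blocks $m-r,\ldots,N-m+r'$ by
applying ${\rm id}-\cE_M$, and applying $\cD$ to the $r+r'$ blocks outside $M$.
Write ${\rm id}-\cE_M=\sum_{i\in M}\cD_i\cE_{[m,i-1]}$. Then (\ref{decay}) gives
$\|F_{r,r'}\|_\infty\le3m\,\epsilon^{1+r+r'}$. By (\ref{compare}), the sum of all
these terms is bounded below by
\[
-3m\epsilon\cdot64\Big(\sum_{r\ge0}(4\epsilon)^r\Big)^2\cE_MJ
\;\ge\;-219\,m\epsilon\;\cE_MJ .
\]
What remains is $({\rm id}-\cE_M)(\cD_L+\cD_R-\cD_L\cD_R)J$, where $L=[1,m-1]$
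and $R=[N-m+1,N-1]$. Its norm is at most
\[
6\Lambda\epsilon^{m-1}\le24c\,(4\epsilon)^{m-1}\le6c\,\epsilon ,
\]
so it is bounded below by $-6\epsilon\,\cE_MJ$. As
$219m\epsilon+6\epsilon\le\delta$, the lemma follows. \epf

Suppose for the moment that the environment of a window can be kept unmeasured
until the end of its period. By the {\em plain} treatment of a site I mean
measuring its environment in the computational basis, which produces a
single-site Kraus operator.

\begin{quote}
{\bf Lemma 3} (``Event in a window''): {\em There is a rank-one measurement on
the environment of a window, with outcomes labelled success or failure, such that
on success the Kraus operator of the window has the form
\begin{equation}
V_L\otimes\bigotimes_{x\in M}\ket{z'_x}\bra{z_x}\otimes V_R. \label{kraus}
\end{equation}
Here $x$ runs over the sites of the middle, and $V_L,V_R$ act on the legs of the
two outer tiles. Suppose this measurement is made on disjoint windows and all
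other sites receive the plain treatment. Then, given $\omega$ and the earlier
periods, the windows succeed independently, each with probability $1-\delta$.}
\end{quote}

\pf The environment purifies $J$. Every decomposition of $J$ into positive
rank-one operators is therefore realised by a rank-one measurement on it
\cite{HJW}, and the vectors of the decomposition are the Kraus operators.
Decompose $(1-\delta)\cE_MJ$ using eigenvectors of $G_{m-1}$ and $G'_{N-m+1}$
and the computational basis on $M$. Call these outcomes successes; they have the
form (\ref{kraus}). The remainder is positive by Lemma 2, and may be decomposed
in any way.

To find the probability that $\ell$ specified windows all succeed, sum over all
the other outcomes. This restores the original circuit, except that in each
specified window $J$ is replaced by $(1-\delta)\cE_MJ$. Now $\cE_MJ$ describes
the same window with the middle qubits completely depolarized at the start and
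at the end. The modified circuit is thus $(1-\delta)^\ell$ times a
trace-preserving one. The probability is $(1-\delta)^\ell$ for every input state,
which also proves independence. \epf

\subsection{Short loops as memory} \label{s:memory}

An event rule is not allowed to keep any environment unmeasured. This is where
the look-ahead is used.

Call the pair of sites of a gate in step $t$, or a site idle in that step, a
{\em group}. Call a group a {\em loop} at step $t$ if all its sites belong to
both $\omega_t$ and $\omega_{t+1}$. Its qubits come in from the environment,
meet only each other, and go out again one step later. Each group is a loop with
probability at least $q^4$, independently of the other groups of that step.

\begin{quote}
{\bf Lemma 4} (``Memory''): {\em Using one loop, an event rule can carry an
arbitrary qubit from the environment of step $t$ to that of step $t+1$, without
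error. The effect on the rest of the circuit is the same as if the qubit had been
kept unmeasured and the loop had received the plain treatment.}
\end{quote}

\pf At step $t$, make a Bell measurement on the qubit and the partner of one site
of the loop. This teleports the qubit into that site, up to a known Pauli matrix
\cite{Bennett}. If the loop has a second site, measure its partner in the
computational basis. The qubits of the loop then undergo the gate of step $t$ and
the depolarizing isometry of step $t+1$, after which they escape. All the outputs
of these operations lie in the environment of step $t+1$. The measurement at that
step can therefore begin by inverting them and undoing the Pauli matrix. The
other registers involved are left in known states.

Under the plain treatment the interior of a loop is disconnected from the rest of
the circuit, and contributes only a scalar. The registers which determine its
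surroundings are the qubits escaping at step $t$ and the partners at step $t+1$.
These have not been touched, so they may be treated plainly or used by other
loops. \epf

The environment of a window has at most $4\cdot20mT\cdot T=\mu$ qubits. Give the
window a {\em reservoir}, an arc of $K/5$ tiles outside all windows. At each step
the reservoir contains at least $KmT/5-1\ge2\mu/q^4$ complete groups, so the mean
number of loops in it is at least $2\mu$. By the Chernoff bound, the probability
that it has fewer than $\mu$ loops at some step before the end of the period is
at most $Te^{-\mu/4}$. I call this a {\em shortage}.

\subsection{Quantum events}

Number the tiles around the ring. In period $\kappa$, {\em mark} tile $i$ if
\begin{equation}
i\equiv0\quad{\rm or}\quad i\equiv\kappa\pmod K . \label{mark}
\end{equation}
There is thus a set of fixed marks, and a set of marks which advance by one tile
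per period. Each marked tile is the middle of a window, except that two marks at
distance one or two share a middle, namely the shortest arc containing both.
These windows are disjoint.

Between consecutive fixed marks, at least $K-6$ tiles lie outside the windows,
in at most two arcs. The longer arc has room for two reservoirs. So the windows
can be given disjoint reservoirs, in such a way that each window together with its
reservoir has diameter at most $2K$ tiles, or $d=8KmT$ sites.

\begin{quote}
{\bf Event rule}: {\em At each step of a period except the last, recover what was
stored for each window, add the window's new environment, and store the whole in
the loops of its reservoir. At the last step, make the measurement of Lemma 3.
If there is a shortage, measure what has been collected in the computational
basis and declare the window a failure. Treat everything else plainly.}
\end{quote}

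This rule measures the whole environment at every step. It has range $d$, and its
only use of the future is to locate the loops, for which $\omega_{t+1}$ suffices.

\medskip
\noindent{\em Proof of Theorem 1.}
By Lemma 4, the state at the end of each period is the same as if the stored
qubits had been kept unmeasured. Shortages in different windows depend on
disjoint parts of $\omega$. Hence, by Lemma 3 and (\ref{param}), any $\ell$
specified windows all fail with probability at most $(200K)^{-\ell}$.

Consider the end of period $\kappa_0$. Form a graph on the pairs $(\kappa,i)$
with $1\le\kappa\le\kappa_0$, joining pairs which differ by one in exactly one
coordinate. Delete $(\kappa,i)$ if tile $i$ is in the middle of a successful
window in period $\kappa$. By (\ref{kraus}), the Kraus operator of a period is a
tensor product over the maximal runs of undeleted tiles, together with rank-one
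operators on the individual deleted sites. The initial state is a product.
Therefore the state is a tensor product over the connected components of the
graph, each component holding its tiles of period $\kappa_0$. The qubits of tiles
deleted in that period are separately pure.

We next bound the components. Lift $i$ to the integers. Along a path of unmarked
vertices, $i$ and $\kappa-i$ change by at most one at each move, and by
(\ref{mark}) neither is ever a multiple of $K$. Such a path spans fewer than $K$
tiles and fewer than $2K$ periods. A marked vertex is present only if its window
has failed.

Suppose a path from $(\kappa_0,i)$ reaches a tile more than $2K\ell$ tiles away.
List the failed windows whose marked vertices it visits, and erase the portions
between repetitions. This leaves a sequence of at least $\ell$ distinct failed
windows. Each is within $2K$ tiles and $3K$ periods of its predecessor, or of the
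starting point in the case of the first. There are at most $12(6K+1)\le100K$
choices for each term. The probability of such a path is therefore at most
\begin{equation}
(100K)^\ell(200K)^{-\ell}=2^{-\ell}. \label{path}
\end{equation}

Let $A^+$ consist of the tiles within distance $2K\ell$ of a tile meeting the arc
$A$. Among the tiles meeting $A$, at most two are at distance $j$ from the nearer
of the two end tiles, for each $j\ge0$. By (\ref{path}), the probability that some
tile meeting $A$ is connected to a tile outside $A^+$ is at most
\[
2\sum_{j\ge0}2^{-\ell-\lfloor j/2K\rfloor}=8K\,2^{-\ell}.
\]
If this does not happen, $A$ is contained in a pure tensor factor of the state
which lies inside $A^+$. Then $R_A$ is at most the number of sites in
$A^+\setminus A$, which is at most $3d\ell$.

It remains to treat times within a period. Each step applies a product of
operators on disjoint sets of diameter at most $d$, followed by a layer of gates.
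The sets which straddle the boundary of $A$ contain at most $2d$ sites of $A$,
and at most two gates straddle it. A step can therefore raise $R_A$ by at most
$4d+4\le5d$. Taking $\ell=r+\lceil\log_28K\rceil$, we find that at any time, with
probability at least $1-2^{-r}$,
\[
R_A(\phi_t)\le3d\,(r+\log_216K)+5dT .
\]
Since $\log K=O(T)$, the right side is $r$ times
$O(KmT^2)=O((pq)^{-4}\log^5(2/pq))$. \epf

\subsection{Discussion}

The plain treatment is used on most of the chain, and the windows occupy a
fraction $O(1/K)$ of it. Noise need not be exploited everywhere. It is enough to
use the weak noise over a wide region to make a few reliable cuts.

Steane also allowed a single event to extend over a finite region of spacetime.
If such events are admitted, no memory mechanism is needed. Take a chain with no
exchanges, put $s=\lceil c_1p^{-1}\log(2/p)\rceil$ and $K=10$, and apply Lemma 3
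directly. There are no shortages, and the proof above is otherwise unchanged.
It gives (\ref{tail}) at the end of every period, with
$C=O(p^{-2}\log^3(2/p))$. Each event covers $T$ steps and at most $20mT$ sites,
and uses no information about later periods. This proves, for depolarized chains,
the existence of the many-step unravelling proposed in \cite{Chen}.

Some power of $1/p$ in these bounds is unavoidable. Let $q\le p$, and let the
ring be long. In $O(b)$ steps a circuit can create $b$ Bell pairs and use swaps to
place one half of each inside $A$ and the other half outside. If $b$ is a small
enough constant times $1/p$, each pair escapes all noise with probability at
least $0.99$. After averaging over $\omega$ the pairs are independent, and each
has coherent information greater than $1/2$. The coherent information is a lower
bound on the entanglement of formation. Every event rule therefore has mean
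entanglement entropy at least $b/2$ at that time.

\section{How far ahead an event must look} \label{s:box}

\noindent{\em Proof of Theorem 2(a).}
A measurement on the environment commutes with the later evolution of the system.
We may therefore postpone each measurement by $\tau$ steps, after which it
depends only on gates that have already acted. Let $Z$ denote the environment
awaiting measurement at the end of a step. It has at most $2k\tau$ qubits, and
the state of $XZY$ is independent of the next Clifford unitary $U$. Here $Y$
means the qubits deposited so far. Define
\[
D=\mathbb{E}\,\min_\sigma\|\rho_{ZY}-\sigma_Z\otimes\pi_Y\|_{\rm tr},
\]
where $\sigma$ runs over Hermitian operators. Initially $D=0$. Measuring part of
$Z$ cannot increase $D$. Nor can adjoining a new partner to $Z$ or $Y$, since the
partner is maximally mixed and independent of both.

It remains to consider the $k$ escaping qubits, $F$. Write $W=ZY$, and let $\rho$
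be the state of $XW$ before $U$ acts. Then
\[
\rho_{FW}-\pi_F\otimes\rho_W
=2^{-k}\sum_{P\ne\one}P\otimes{\rm Tr}_X(U^\dagger PU\rho),
\]
where $P$ runs over Pauli strings on $F$. Up to sign, $U^\dagger PU$ is a
uniformly random non-identity string on $X$. The squared Hilbert--Schmidt norms
of ${\rm Tr}_X(P'\rho)$, summed over all strings $P'$, come to
$2^n{\rm Tr}\rho^2\le2^n$. The mean squared Hilbert--Schmidt norm of the left side
is therefore at most
\[
2^{-k}(4^k-1)\frac{2^n}{4^n-1}\le2^{k-n}.
\]
The dimension of $FW$ is at most $2^{k+2k\tau+g}$. By the Cauchy--Schwarz
inequality the mean trace norm is at most
\[
2^{(2k(\tau+1)+g-n)/2}\le2^{-\eta n/4}.
\]
Each step thus raises $D$ by at most this amount.

To obtain $\phi_t$, run $t$ steps and then measure all of $Z$, which again cannot
increase $D$. With $Z$ empty, $\sigma$ is a number, and comparison of traces
shows that the minimum is at least $\|\rho_Y-\pi_Y\|_{\rm tr}/2$. Hence
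$\mathbb{E}\|\rho_Y-\pi_Y\|_{\rm tr}\le2t\,2^{-\eta n/4}$, which proves the
claim. \epf

\noindent{\em Proof of Theorem 2(b).}
Put $h=\min(\tau+1,n)$, so that $2kh\ge(1+\eta)n$. The rule will disentangle each
deposited qubit during the $h$ steps which follow its deposit. All environment
qubits not used for this purpose are measured in the computational basis.

Suppose the earlier deposits have been disentangled, and let $y$ be the newest.
It forms a Bell pair with one qubit of the box. The other $n-1$ qubits are in a
pure stabilizer state, which is independent of the gates to come. Imagine running
$h$ further steps with no measurements, stopping just before the last refill.
This gives a pure stabilizer state of $y$, the $n-k$ qubits $X'$ left in the box,
and the environment $Z$ of these steps.

We estimate the probability that this state has a stabilizer
$\pm\sigma_y\otimes Q$, where $\sigma_y\ne\one$ and $Q$ acts on $X'$. Since $y$ is
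maximally mixed, $Q\ne\one$. Evolve a given $Q$ backwards. Each Clifford unitary
turns it into a uniformly random non-identity string. At each of the $h-1$
earlier refills this string must be trivial on the $k$ incoming qubits, or its
contribution vanishes. Each time this has probability at most $4^{-k}$. At the
start it must be one of the $3\cdot2^{n-1}$ strings which are correlated with a
non-trivial $\sigma_y$. This has probability at most $2^{1-n}$. Summing over $Q$,
the probability is at most
\[
4^{n-k}\,4^{-k(h-1)}\,2^{1-n}=2^{n+1-2kh}\le2^{1-\eta n}.
\]

If there is no such stabilizer, then $\rho_{yX'}=\pi_y\otimes\rho_{X'}$. The
whole state is pure, so $y$ is then correlated with $Z$. It follows that some
stabilizer is supported on $yZ$ and is non-trivial on $y$. It can be determined
from the gates of the $h$ steps, which are known at the first of those steps
because $h\le\tau+1$. The rule measures each qubit of $Z$, as it appears, in the
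eigenbasis of its factor in this stabilizer, or in the computational basis if
that factor is trivial. Afterwards $y$ is in an eigenstate of a Pauli matrix, and
is disentangled for good. A union bound over the $g$ deposits completes the
proof. \epf

One natural reading of Steane's separability clause is that each event should
minimise the entanglement of its own outcome. That rule has look-ahead zero. If
$2k\le(1-\eta)n$, Theorem 2 shows that it leaves the store almost maximally
entangled for an exponentially long time, although a history with at most one bit
of entanglement is available. If events are completed as the particles escape and
are to keep the world as separable as they can, then their basis must, in
general, depend on the future.

\section{Limitations, outlook} \label{s:outlook}

The rule of Theorem 1 is not claimed to be the exact minimiser of entanglement.
It gives an upper bound which any optimal rule with the same foresight must meet.
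The constant $C$ is large, and I have not tried to make the rule computationally
efficient. The construction uses the rest frame of the chain, and does not
address Lorentz covariance.

The two theorems concern different systems. I have not proved that look-ahead is
necessary for the nearest-neighbour chain. The storage mechanism certainly needs
it, since a rule which cannot foresee the exchanges cannot choose sites from which
its qubits will be returned. Whether single-step events with no foresight at all
can give an area law for every chain and every $p>0$ remains open.

The proof also uses one spatial dimension, and noise whose fixed point is
maximally mixed. In Lemma 2 the boundary of the window costs a factor exponential
in $T$, and this is overcome by making the window wide. In higher dimensions the
boundary grows with the width, so a different argument would be needed.

\section{Conclusion} \label{s:conc}

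Steane's postulate joined two ideas: that events favour separable states, and that
they are sensitive to their future. Both have been given a quantitative form for
many-particle dynamics. In a depolarized chain, however weak the noise and whatever
the gates, one step of foresight allows a single history of pure states which
obeys an area law at all times and agrees exactly with quantum theory. In a
scrambling box, no rule can prevent extensive entanglement unless it sees about
$n/2k$ steps ahead, and slightly more than that is enough to hold the
entanglement to one bit.

\end{document}
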